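\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Barvinok's Log-concavity Conjecture for Sparse and for Smooth Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barvinok conjectured that the number of contingency tables is a log-concave function of the margins. Leake and Mohammadi Yekta recently proved this along lines. We prove the conjectured inequality for arbitrary convex combinations, with no error factor, whenever the average margins are sparse, and whenever they are smooth and the table is large. The second case covers every density. Nothing is assumed about the margins being averaged beyond their common total. For dense smooth margins we also allow weights and unequal totals. Finally, we show that the coefficientwise inequality behind the theorem on lines fails for three margin vectors. The conjecture for general margins remains open.
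\end{abstract}

\section{Introduction}

A contingency table is an $m\times n$ matrix $D=(d_{ij})$ of non-negative integers. Its margins are the vector $b=(r,c)$ of its row and column sums, and its total is the sum $N$ of its entries. Given positive weights $W=(w_{ij})$, let
\[
T_W(b)=\sum_{D\text{ with margins }b}\ \prod_{i,j}w_{ij}^{d_{ij}}.
\]
When all weights are $1$ we write $T(b)$, which is the number of tables.

Suppose that $b=\sum_k\lambda_kb^k$ is a convex combination, where $b$ and the $b^k$ are integer margin vectors with a common total. Barvinok's conjecture, posed as a question in \cite{Bar07}, is the Brunn--Minkowski type inequality
\begin{equation}\label{conj}
T_W(b)\ \ge\ \prod_k T_W(b^k)^{\lambda_k}.
\end{equation}
Leake and Mohammadi Yekta \cite{LMY26} proved \eqref{conj} when the $b^k$ lie on a line, and they did so for all unimodular polytopes. Concavity on the lines of a lattice does not imply concavity, and their Question 1.6 asks for the general inequality. We consider two questions left by their work:
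\begin{enumerate}
\item For which margins $b$ does \eqref{conj} hold for every convex combination?
\item Their inequality holds coefficient by coefficient in $W$. Can \eqref{conj} be proved in the same way?
\end{enumerate}
We answer the first question in the two standard regimes of asymptotic enumeration, and on the whole range of densities between them. The answer to the second question is no.

\subsection{Our Results}

Our first result has no assumption on the shape of the table or on the ratios between its margins.

\begin{theorem}[Section \ref{sec:sparse}]\label{thm:sparse}
There is an absolute constant $\eta_0>0$ with the following property. Let $b=(r,c)$ have total $N$, and suppose that
\[
\max_i r_i\cdot\max_j c_j\le\eta_0N .
\]
Then $T(b)\ge\prod_kT(b^k)^{\lambda_k}$ whenever $b=\sum_k\lambda_kb^k$ is a convex combination of margin vectors with total $N$.
\end{theorem}

For example, this covers $n\times n$ tables with comparable margins of size up to a small multiple of $n$. For larger margins we use the notion of smoothness from \cite{BH12}, without its lower bound on the density.

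\begin{definition}
The margins $b$ are \emph{$\delta$-smooth of density $\tau$} for $W$ if $\delta n\le m\le n/\delta$ and there are $x_i,y_j>0$ such that the matrix
\[
z_{ij}=\frac{w_{ij}x_iy_j}{1-w_{ij}x_iy_j}
\]
has margins $b$ and satisfies $\delta\tau\le z_{ij}\le\tau$ for all $i,j$.
\end{definition}

The matrix $(z_{ij})$ is Barvinok's typical table, and $(x,y)$ solves the capacity problem for $b$. Conditions on $b$ alone that imply smoothness are given in \cite{BLSY10,BH12}.

\begin{theorem}[Section \ref{sec:dense}]\label{thm:dense}
For every $\delta\in(0,1)$ there is an $n_0$ with the following property. Let $n\ge n_0$, let $W$ be any positive weight matrix, and let $b$ be $\delta$-smooth for $W$ of density $\tau\ge\delta$. Then \eqref{conj} holds for every convex combination $b=\sum_k\lambda_kb^k$ of margin vectors, whatever their totals.
\end{theorem}

The two regimes overlap, and this gives our main result.

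\begin{theorem}\label{thm:main}
For every $\delta\in(0,1)$ there is an $n_0$ such that Barvinok's conjecture for $T$ holds at all $\delta$-smooth margins with $n\ge n_0$, of any density.
\end{theorem}

\begin{proof}
Take $\eta_0<1$. Smoothness gives $\max r_i\cdot\max c_j\le mn\tau^2\le\tau N/\delta$. If $\tau\le\eta_0\delta$, apply Theorem \ref{thm:sparse}. Otherwise apply Theorem \ref{thm:dense} with $\eta_0\delta$ in place of $\delta$.
\end{proof}

In all three theorems the $b^k$ may be as dense or as uneven as we like. The proofs also show that equality holds only if $b^k=b$ whenever $\lambda_k>0$.

Our last result answers question 2.

\begin{theorem}[Section \ref{sec:coeff}]\label{thm:coeff}
There are margin vectors $b^1,b^2,b^3$ for $21\times21$ tables, with a common total and an integral average $b$, such that
\[
T_W(b)^3-T_W(b^1)\,T_W(b^2)\,T_W(b^3),
\]
as a polynomial in $W$, has a negative coefficient.
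\end{theorem}

So Barvinok's conjecture cannot be proved by an injection on tuples of tables that preserves their entrywise sum. Theorem \ref{thm:coeff} is not a counterexample to \eqref{conj} itself.

\subsection{An Open Question}

We have not settled the conjecture in full. Our theorems do not reach margins whose typical table has a few very large entries, dense tables with very unequal dimensions, or sparse tables with general weights.

\begin{question}
Does \eqref{conj} hold for all margins and all weights? Does it still hold when the totals are allowed to differ?
\end{question}

The second part is delicate even for sparse tables. Let $\mathbf 1$ be the margins of the $n\times n$ permutation matrices. The asymptotics of \cite{ES71} give
\[
\frac{T(0)\,T(2\cdot\mathbf 1)}{T(\mathbf 1)^2}\sim\sqrt{\frac{e}{\pi n}} .
\]
So with unequal totals, \eqref{conj} can be tight up to a polynomial factor even though the margins are far apart.

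\subsection{Previous and Related Work}

\paragraph{Log-concavity.}
Barvinok \cite{Bar07} proved \eqref{conj} up to a factor that is exponential in the dimensions of the table and grows with the margins. Capacity bounds for the counts were later obtained from Lorentzian polynomials \cite{BLP23}. The exact inequality on lines is due to \cite{LMY26}, and it is an essential input to Theorem \ref{thm:dense}.

\paragraph{Asymptotic enumeration.}
Asymptotic formulas for $T$ are known for sparse margins with $\max r_i\cdot\max c_j=o(N^{2/3})$ \cite{GM08}, for constant margins over a wide range \cite{CM10}, and for dense smooth margins \cite{BH12}. These formulas do not imply \eqref{conj}. When the $b^k$ are close to $b$, the two sides can differ by less than the error terms. When the $b^k$ are far from $b$, the formulas need not apply to them.

We do borrow two methods from this literature. Section \ref{sec:sparse} studies ratios of counts through a contracting system of recursions, an idea that Liebenau and Wormald \cite{LW24} used to count graphs by degree sequence. Section \ref{sec:dense} analyzes the Fourier integral of \cite{CM10,BH12}.

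\subsection{AI Declaration}

This paper, including its proofs, was produced by an AI system.

\section{Modes and log-concavity}

\subsection{A certificate}

We call a row or a column a \emph{line}, and we write $b_v$ for the margin of the line $v$. For a positive vector $x$ indexed by lines, let $x^b=\prod_vx_v^{b_v}$. Both of our positive results are proved by finding $x$ such that
\begin{equation}\label{mode}
T_W(b')\,x^{b'}<T_W(b)\,x^b
\end{equation}
for all $b'\ne b$ under consideration. This implies \eqref{conj}: take the weighted geometric mean over $b'=b^k$, and the powers of $x$ cancel.

\subsection{From local to global}

We use the following case of the main theorem of \cite{LMY26}. Their theorem applies because the incidence matrix of a bipartite graph is totally unimodular.

\begin{theorem}[{\cite[Theorem 3.1]{LMY26}}]\label{thm:line}
If $b,b^+,b^-$ are integer margin vectors with $2b=b^++b^-$, then $T_W(b)^2-T_W(b^+)T_W(b^-)$ is a polynomial in $W$ with non-negative coefficients.
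\end{theorem}

The next lemma turns this into a local criterion for \eqref{mode}. It is not specific to tables, so it applies to every unimodular polytope.

\begin{lemma}\label{lem:global}
Let $\Lambda$ be a lattice with a norm $\|\cdot\|$, such that every coset of $2\Lambda$ contains a vector of norm at most $\rho$. Let $\varphi:\Lambda\to[-\infty,\infty)$ satisfy $2\varphi(\frac{u+u'}2)\ge\varphi(u)+\varphi(u')$ whenever $u+u'\in2\Lambda$. Suppose that
\[
-\tfrac34\|u\|^2\le\varphi(u)\le-\tfrac14\|u\|^2\qquad\text{whenever }\|u\|\le6\rho .
\]
Then $\varphi(u)<0$ for all $u\neq0$.
\end{lemma}

\begin{proof}
Suppose that $u_0\neq 0$ and $\varphi(u_0)\ge0$. Then $\|u_0\|>6\rho$. Given $u_k$, choose $\epsilon_k\in u_k+2\Lambda$ with $\|\epsilon_k\|\le\rho$, and set $u_{k+1}=(u_k+\epsilon_k)/2$. Since $\varphi(\epsilon_k)\ge-\frac34\rho^2$, induction gives $\varphi(u_k)\ge-\frac34\rho^2$ for all $k$.

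We have $\|u_{k+1}\|\le(\|u_k\|+\rho)/2$, so there is a first $k$ with $\|u_k\|\le6\rho$. For this $k$ we have $\|u_k\|\ge(6\rho-\rho)/2$. Hence $\varphi(u_k)\le-\frac{25}{16}\rho^2$, a contradiction.
\end{proof}

\section{Sparse margins}\label{sec:sparse}

In this section all weights are $1$, and $C$ denotes an absolute constant that may change from line to line.

Empty lines do not affect $T$, so we allow infinitely many of them. A \emph{state} is a pair $s=(r,c)$ of finitely supported non-negative integer vectors. It is \emph{balanced} of total $M$ if $|r|=|c|=M$, where $|\cdot|$ is the sum of the entries. We write $e_v$ for the unit vector of the line $v$, and $a_{ij}=e_i+e_j$ for a row $i$ and a column $j$. We set $T=0$ on vectors with a negative entry.

For a balanced state $s$ of total $M$, define
\[
R(s)=\frac{T(s)}{M!}\prod_vs_v!\,.
\]
We will show that $\log R$ is so close to linear that the concavity of $-\sum_v\log s_v!$ dominates it.

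\subsection{Comparing two columns}

Let $E_{ij}(s)$ be the expected value of $d_{ij}$ in a uniformly random table with margins $s$. The tables with $d_{ij}\ge k$ correspond to the tables with margins $s-ka_{ij}$. Hence
\begin{equation}\label{basic}
T(s)E_{ij}(s)=\sum_{k\ge1}T(s-ka_{ij})=T(s-a_{ij})\bigl(1+E_{ij}(s-a_{ij})\bigr).
\end{equation}

The first inequality below is the classical monotonicity of $T$ under majorization.

\begin{lemma}\label{lem:schur}
Let $t=(r,c)$ be a state with $|r|=|c|+1$, and let $j,l$ be distinct columns with $c_j\ge c_l$. Then
\[
T(t+e_j)\le T(t+e_l)\qquad\text{and}\qquad(c_j+1)T(t+e_j)\ge(c_l+1)T(t+e_l).
\]
\end{lemma}

\begin{proof}
Fix the entries outside columns $j$ and $l$, and let $p_i$ be what remains of the $i$-th row sum. The number of ways to complete the table is a coefficient of $\prod_i(1+X+\dots+X^{p_i})$, and this polynomial is symmetric and unimodal. So when the sum of the two column margins is fixed, $T$ is non-increasing in their absolute difference. This gives the first inequality.

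For the second, sum \eqref{basic} over $i$ to get
\[
(c_j+1)T(t+e_j)=\sum_i\sum_{k\ge1}T\bigl(t-ke_i-(k-1)e_j\bigr),
\]
and likewise for $l$. Since $|c_j-c_l-(k-1)|\le c_j-c_l+(k-1)$, each term for $j$ is at least the corresponding term for $l$.
\end{proof}

Fix positive integers $N,L_{\rm row},L_{\rm col}$ with
\[
L_{\rm row}L_{\rm col}\le\eta N ,
\]
where $\eta$ is a sufficiently small absolute constant. In particular $N\ge1/\eta$ is large. Write $L_v$ for $L_{\rm row}$ if $v$ is a row, and for $L_{\rm col}$ if $v$ is a column. A state $s$ is \emph{admissible} if $s_v\le L_v$ for all $v$.

\begin{lemma}\label{lem:apriori}
If $s$ is admissible and balanced of total at least $N/3$, then $E_{ij}(s)\le6\eta$ for all $i,j$.
\end{lemma}

\begin{proof}
First let $s=(r,c)$ be admissible and balanced of total $M\ge N/4$. Put $q_{ij}=T(s-a_{ij})/T(s)$, which is the probability that $d_{ij}\ge1$. Suppose that $q_{ij}>0$, and let $l\ne j$ be a non-empty column. Lemma \ref{lem:schur} applied to $t=s-e_i-e_j-e_l$ gives
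\[
q_{il}\ge q_{ij}\min\{1,c_l/c_j\}\ge q_{ij}\,c_l/L_{\rm col}.
\]
This also holds for $l=j$. Summing over $l$ gives $L_{\rm row}\ge r_i\ge q_{ij}M/L_{\rm col}$, so $q_{ij}\le4\eta$.

Now let $M\ge N/3$. Every state $s-ka_{ij}$ has $k\le L_{\rm row}\le\eta N$, and so its total is at least $N/4$. By \eqref{basic}, $E_{ij}(s)\le\sum_{k\ge1}(4\eta)^k\le6\eta$.
\end{proof}

\subsection{A closed system for the ratios}

For a balanced state $s$, let
\[
F_{ij}(s)=\frac{R(s+a_{ij})}{R(s)} .
\]
For a state $t$ with $|r|=|c|+1$ and a column $j$, let
\[
Y_j(t)=\frac{R(t+e_j)}{R(t+e_*)},
\]
where $*$ is any empty column of $t$. Define $Y_i(t)$ symmetrically for a row $i$ when $|c|=|r|+1$. The \emph{level} of a state is $\min\{|r|,|c|\}$.

\begin{lemma}\label{lem:system}
The following identities hold, as do their transposes:
\begin{align}
Y_j(t)&=1+\E_k\,\frac{E_{kj}(t-e_k)}{F_{k*}(t-e_k)},\qquad\text{where}\quad\E_k\,\frac1{F_{k*}(t-e_k)}=1,\label{sysY}\\
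F_{ij}(s)&=Y_i(s+e_j)\ \E_l\,\frac{Y_j(s-e_l)}{Y_l(s-e_l)},\label{sysF}\\
E_{ij}(s)&=\frac{r_ic_j}{M}\cdot\frac{1+E_{ij}(s-a_{ij})}{F_{ij}(s-a_{ij})}.\label{sysE}
\end{align}
In \eqref{sysY}, the row $k$ is drawn in proportion to the row margins of $t$. In \eqref{sysF}, the column $l$ is drawn in proportion to the column margins of $s+e_j$, and the term $l=j$ is read as $1$. In \eqref{sysE}, $s=(r,c)$ has total $M$, and the right side is $0$ if $r_ic_j=0$.
\end{lemma}

\begin{proof}
Identity \eqref{sysE} is \eqref{basic} written in terms of $R$. Summing \eqref{basic} over the rows, at the state $t+e_j$, gives
\[
R(t+e_j)=\E_k\bigl[R(t-e_k)\bigl(1+E_{kj}(t-e_k)\bigr)\bigr].
\]
For an empty column this reads $R(t+e_*)=\E_kR(t-e_k)$. Dividing both identities by $R(t+e_*)$ gives \eqref{sysY}.

The transposed identity for an empty row gives
\[
R(s+a_{ij})=Y_i(s+e_j)\,\E_lR(s+e_j-e_l).
\]
For $l\ne j$ we have $R(s+e_j-e_l)/R(s)=Y_j(s-e_l)/Y_l(s-e_l)$, which gives \eqref{sysF}.
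\end{proof}

We only evaluate $E_{ij}(s)$ when $s$ is admissible, $F_{ij}(s)$ when $s+a_{ij}$ is admissible, and $Y_v(t)$ when $t+e_v$ is admissible. The right sides of \eqref{sysY}--\eqref{sysE} respect this convention. By Lemma \ref{lem:apriori}, \eqref{sysY} and \eqref{sysF}, at all levels at least $N/3+1$ we have
\begin{equation}\label{sizes}
0\le E\le6\eta,\qquad1\le Y\le1+6\eta,\qquad|F-1|\le C\eta .
\end{equation}

\begin{proposition}\label{prop:lip}
If $Y_v(t)$ and $Y_v(t')$ are evaluated at level $N-1$, then
\[
|Y_v(t)-Y_v(t')|\le C\eta\left(\frac{|t_v-t'_v|}{L_v}+\frac{\|t-t'\|_1}{N}\right).
\]
\end{proposition}

\begin{proof}
For two states $s,s'$ with equal row totals and equal column totals, put
\[
\delta_v=\frac{|s_v-s'_v|}{L_v},\qquad\Delta=\frac{\|s-s'\|_1}{N}.
\]
These do not change when the same vector is added to both states. Let $A_E(M)$, $A_F(M)$, $A_Y(M)$ be the least constants such that, for all such pairs at level $M$,
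\begin{align*}
|E_{ij}(s)-E_{ij}(s')|&\le A_E(M)\,(\delta_i+\delta_j+\Delta),\\
|F_{ij}(s)-F_{ij}(s')|&\le A_F(M)\,(\delta_i+\delta_j+\Delta),\\
|Y_v(s)-Y_v(s')|&\le A_Y(M)\,(\delta_v+\Delta).
\end{align*}
Distinct states have $\Delta\ge1/N$. So by \eqref{sizes}, these constants are finite, and $A(M):=A_E(M)+A_Y(M)\le12\eta N$, for all $M\ge N/3+1$.

Now let $N/2\le M\le N-1$. Consider one of the averages in \eqref{sysY} or \eqref{sysF}, and let $\mu,\mu'$ be the laws of the random line for the two states. Each law is an admissible vector of margins divided by its sum, which is at least $N/3$. Therefore
\[
\|\mu-\mu'\|_1\le3\Delta,\qquad\sum_v\min\{\mu_v,\mu'_v\}\,\delta_v\le3\Delta .
\]
By \eqref{sizes}, the two functions $f,f'$ being averaged lie within $C\eta$ of a common constant. Hence
\[
|\E_\mu f-\E_{\mu'}f'|\le C\eta\Delta+\sum_v\min\{\mu_v,\mu'_v\}\,|f(v)-f'(v)|.
\]
Apply this to \eqref{sysY}, with a column $*$ that is empty in both states, and then to \eqref{sysF}. We obtain
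\begin{align*}
A_Y(M)&\le C\bigl(\eta+A_E(M)+\eta A_F(M)\bigr),\\
A_F(M)&\le C\bigl(\eta+A_Y(M)+A_Y(M-1)\bigr).
\end{align*}
The second bound also holds at level $M-1$.

In \eqref{sysE}, the factor $r_ic_j/M$ is at most $2\eta$, and it differs between the two states by at most $2\eta(\delta_i+\delta_j)$. If it vanishes for one of the states, this already bounds the difference of the two values of $E_{ij}$ by $C\eta(\delta_i+\delta_j)$. In all cases,
\[
A_E(M)\le C\eta\bigl(1+A_E(M-1)+A_F(M-1)\bigr).
\]

Substitute the bound on $A_F$ into the other two bounds, and absorb the term $C\eta A_Y(M)$ into the left side. This gives an absolute constant $C_0$ with
\[
A(M)\le C_0\eta\bigl(1+A(M-1)+A(M-2)\bigr).
\]
We may assume that $C_0\eta\le1/8$. With $M_0=\lceil N/2\rceil$, induction gives
\[
A(M)\le2C_0\eta+12\eta N\,2^{M_0-1-M}\qquad\text{for }M_0-2\le M\le N-1 .
\]
At $M=N-1$ the right side is at most $C\eta$.
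\end{proof}

\begin{proposition}\label{prop:taylor}
Let $b$ be balanced of total $N$, with $b_v<L_v$ for all $v$. There are numbers $g_v\ge0$, with $g_v=0$ on the empty lines of $b$, such that the following holds. For every admissible balanced state $s=b+u$ of total $N$,
\[
\Bigl|\log R(s)-\log R(b)-\sum_vg_vu_v\Bigr|\le C\eta\left(\sum_v\frac{u_v^2}{L_v}+\frac{\|u\|_1^2}{N}\right).
\]
\end{proposition}

\begin{proof}
Fix a non-empty column $j_0$ of $b$. Put $t^0=b-e_{j_0}$ and $g_j=\log Y_j(t^0)$ for each column $j$. Define $g_i$ for the rows symmetrically.

Go from $b$ to $s$ by moving one unit at a time between two columns or between two rows, always from a line with $u_v<0$ to a line with $u_v>0$. All the intermediate states are admissible, and the line $v$ takes part in $|u_v|$ moves.

A move from column $l$ to column $j$ replaces a state $t+e_l$ by $t+e_j$. It changes $\log R$ by $\log Y_j(t)-\log Y_l(t)$. For $v\in\{j,l\}$ we have $|t_v-t^0_v|\le2|u_v|$ and $\|t-t^0\|_1\le2\|u\|_1$. So Proposition \ref{prop:lip} gives
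\[
|\log Y_v(t)-g_v|\le C\eta\left(\frac{|u_v|}{L_v}+\frac{\|u\|_1}N\right).
\]
The same holds for row moves. Summing over all moves proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

An empty line of $b$ is empty in every $b^k$ with $\lambda_k>0$. So we may assume that $b$ is positive on the $m+n$ given lines, which we call \emph{old}. Let
\[
L_{\rm row}=24\max_ir_i,\qquad L_{\rm col}=24\max_jc_j,\qquad\eta=576\eta_0 .
\]
Take $g$ from Proposition \ref{prop:taylor}, and for each old line set
\[
x_v=(b_v+\tfrac12)e^{-g_v}.
\]
We prove \eqref{mode} for every margin vector $b'\ne b$ of total $N$.

\paragraph{Splitting the large lines.}
The state $b'$ need not be admissible. Whenever $b'_v>L_v$, write $b'_v$ as a sum of $\lceil b'_v/L_v\rceil$ nearly equal integers. Each of them lies in $[L_v/2,L_v]$. Keep one part in the line $v$, and put each other part in its own \emph{new} line $w$, with parent $v(w)=v$.

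Call the resulting admissible state $s=b+u$, and note that $u\ne0$. Adding each new line to its parent maps the tables with margins $s$ onto the tables with margins $b'$. Hence $T(b')\le T(s)$. Let
\[
\Sigma=\sum_{v:\,u_v\ne0}\frac{u_v^2}{\max\{b_v,s_v\}}>0 .
\]
Then $\sum_vu_v^2/L_v\le\Sigma$, and $\|u\|_1^2\le4N\Sigma$ by Cauchy--Schwarz. So Proposition \ref{prop:taylor} gives
\begin{equation}\label{final}
\log\frac{T(b')x^{b'}}{T(b)x^b}\le-\sum_{v\text{ old}}D_v+\sum_{w\text{ new}}\log\frac{x_{v(w)}^{s_w}}{s_w!}+C\eta\Sigma ,
\end{equation}
where $D_v=\log(s_v!/b_v!)-u_v\log(b_v+\frac12)$.

\paragraph{The old lines.}
We use $\log y\ge1-1/y$. If $u_v>0$, then
\[
D_v=\sum_{k=1}^{u_v}\log\frac{b_v+k}{b_v+\frac12}\ge\sum_{k=1}^{u_v}\frac{k-\frac12}{s_v}=\frac{u_v^2}{2s_v}.
\]
If $u_v<0$, then
\[
D_v=\sum_{k=0}^{|u_v|-1}\log\frac{b_v+\frac12}{b_v-k}\ge\frac{u_v^2}{2b_v+1}\ge\frac{u_v^2}{3b_v}.
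\]

\paragraph{The new lines.}
Let $w$ be a new line with parent $v$. Then $x_v\le L_v/16$ and $s_w\ge L_v/2$. Hence
\[
\frac{x_v^{s_w}}{s_w!}\le\Bigl(\frac{ex_v}{s_w}\Bigr)^{s_w}\le\Bigl(\frac e8\Bigr)^{s_w}\le e^{-s_w},
\]
and $s_w$ is exactly the contribution of $w$ to $\Sigma$.

Thus the right side of \eqref{final} is at most $(-\frac13+C\eta)\Sigma$. This is negative when $\eta_0$ is small enough. \qed

\section{Dense smooth margins}\label{sec:dense}

In this section $b$ is $\delta$-smooth for $W$ of density $\tau\ge\delta$, and $n$ is large. The letters $C$ and $\alpha$ denote large and small positive constants that depend only on $\delta$. Every $o(1)$ tends to zero as $n\to\infty$, at a rate that depends only on $\delta$. In particular all estimates are uniform in $W$ and $\tau$.

\subsection{The Fourier integral}

Let $V$ be the set of lines. Let $\Lambda\subset\Z^V$ be the lattice of vectors whose row entries and column entries have the same sum. For each cell $e=(i,j)$, let $X_e$ be an independent geometric random variable with mean $z_e$. For $u\in\Lambda$, let $p(u)$ be the probability that the table $(X_e)$ has margins $b+u=(r',c')$. Then
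\begin{equation}\label{pT}
p(u)=T_W(b+u)\,x^{r'}y^{c'}\prod_{i,j}(1-w_{ij}x_iy_j).
\end{equation}
Put $\sigma_e^2=z_e(1+z_e)$ and $\sigma^2=\tau(1+\tau)$. Then $\delta\sigma\le\sigma_e\le\sigma$, and $\sigma\ge\max\{\tau,\sqrt\delta\}$.

Fix a line $v_0$. We consider vectors $\theta\in\R^V$ with $\theta_{v_0}=0$, and write
\[
\theta_e=\theta_i-\theta_j,\qquad\langle u,\theta\rangle=\sum_iu_i\theta_i-\sum_ju_j\theta_j,\qquad Q(\theta)=\sum_e\sigma_e^2\theta_e^2 .
\]
We measure linear functionals of $\theta$, and in particular vectors $u$ in the real span of $\Lambda$, by the norm $\|\cdot\|$ dual to $\sqrt Q$.

Since $m$ and $n$ are comparable, $Q(\theta)$ is within constant factors of $\sigma^2n\sum_v(\theta_v-\bar\theta)^2$, where $\bar\theta$ is the average of the $\theta_v$. Together with Cauchy--Schwarz, this gives
\begin{equation}\label{norms}
\frac{\alpha\|u\|_2}{\sigma\sqrt n}\le\|u\|\le\frac{C\|u\|_2}{\sigma\sqrt n},\qquad\Bigl\|\theta\mapsto\sum_ef_e\theta_e\Bigr\|^2\le\sum_e\frac{f_e^2}{\sigma_e^2}.
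\end{equation}

Let
\[
\psi_e(t)=\E\,e^{\mathrm it(X_e-z_e)}=\frac{e^{-\mathrm iz_et}}{1-z_e(e^{\mathrm it}-1)},\qquad\psi(\theta)=\prod_e\psi_e(\theta_e).
\]
Then $|\psi|=e^{-H}$, where
\[
H(\theta)=\sum_eh_e(\theta_e),\qquad h_e(t)=\tfrac12\log\bigl(1+4\sigma_e^2\sin^2(t/2)\bigr).
\]
Let $\nu$ be the probability measure on $\Omega=[-\pi,\pi]^{V\setminus v_0}$ with density proportional to $e^{-H}$. For real $u$, define
\[
f(u)=\E_\nu\Bigl[\frac{\psi(\theta)}{|\psi(\theta)|}\,e^{-\mathrm i\langle u,\theta\rangle}\Bigr].
\]
The symmetry $\theta\mapsto-\theta$ shows that $f$ is real. By Fourier inversion, $f$ is a positive constant multiple of $p$ on $\Lambda$. Our goal is to show that $\log f$ is strictly concave near the origin.

The function $\log\psi_e$ is analytic and bounded by $C$ on the complex disc $|t|\le\alpha/\sigma$. On the real axis its real part is even and its imaginary part is odd. By Cauchy's estimates, there is a small $\epsilon=\epsilon(\delta)>0$ such that for real $|t|\le\epsilon/\sigma$,
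\begin{equation}\label{taylor}
h_e''(t)\ge\tfrac12\sigma_e^2,\quad|h_e'(t)-\sigma_e^2t|\le C\sigma^4|t|^3,\quad|\arg\psi_e(t)-\kappa_et^3|\le C\sigma^5|t|^5 ,
\end{equation}
where $\kappa_e$ is a real number with $|\kappa_e|\le C\sigma^3$. Let
\[
K=\{\theta:\ |\theta_e|\le\epsilon/\sigma\text{ for all }e\}.
\]
This is a symmetric convex set, and $K\subset\Omega$ because $\epsilon$ is small.

\subsection{Localization}

\begin{lemma}\label{lem:local}
$\E_\nu\bigl[(1+\sigma\|\theta\|_\infty)^3\,;\ \theta\notin K\bigr]\le e^{-\alpha n}$.
\end{lemma}

\begin{proof}
In this proof the $\theta_v$ are points of the circle, and $|t|$ is the distance from $t$ to $2\pi\Z$. Let $h(t)=\log(1+\sigma^2|t|^2)$. Then
\[
\alpha h\le h_e\le h,\qquad h(t+t')\le2h(t)+2h(t').
\]
We can compare two rows through each column, and two columns through each row. This gives $\sum_{v,w}h(\theta_v-\theta_w)\le CH(\theta)$. So for each $\theta$ there is a line $w$ with
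\begin{equation}\label{center}
\sum_vh(\theta_v-\theta_w)\le CH(\theta)/n .
\end{equation}

\emph{Large values of $H$.} The weight $\omega=(1+\sigma\|\theta\|_\infty)^3$ is at most $C\exp\bigl(\frac32\sum_vh(\theta_v-\theta_w)\bigr)$, for any $w$. By \eqref{center},
\[
\int_\Omega\omega\,e^{-H/2}\le C\sum_w\int_\Omega\prod_{v\ne w}\bigl(1+\sigma^2|\theta_v-\theta_w|^2\bigr)^{-\alpha n}\le C|V|\Bigl(\frac{C}{\sigma\sqrt n}\Bigr)^{|V|-1}.
\]
On the cube $\|\theta\|_\infty\le1/(\sigma\sqrt n)$ we have $H\le Cn$, so
\[
\int_\Omega e^{-H}\ge e^{-Cn}(\sigma\sqrt n)^{-(|V|-1)}.
\]
Hence $\E_\nu[\omega e^{H/2}]\le e^{Cn}$. So there is a constant $C_1$ with $\E_\nu[\omega\,;H>C_1n]\le e^{-n}$.

\emph{Small values of $H$.} If $H\le C_1n$, the sum in \eqref{center} is at most a constant $C_2$, and so $\omega\le C$. It remains to show that
\[
\nu(H\le C_1n,\ \theta\notin K)\le e^{-\alpha n}.
\]
This event depends only on the differences of the angles. So we may let $\theta_{v_0}$ range over the circle as well.

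Fix a line $v$, and condition on all the other angles. Suppose that there is a point $\zeta$ with $\sum_{v'\ne v}h(\theta_{v'}-\zeta)\le C_2$, and choose one such point $\zeta_v$ as a function of those angles. The conditional density of $\theta_v$ is proportional to $e^{-H_v(t)}$, where $H_v$ is the sum of the terms of $H$ that involve $v$. We have
\[
\alpha n\,h(t-\zeta_v)-C\le H_v(t)\le Cn\,h(t-\zeta_v)+C .
\]
So the conditional probability that $|\theta_v-\zeta_v|>\epsilon/(4\sigma)$ is at most
\[
C\sigma\sqrt n\int_{|t|>\epsilon/(4\sigma)}(1+\sigma^2t^2)^{-\alpha n}\,dt\le e^{-\alpha n}.
\]

When $H\le C_1n$, the point $\zeta_v$ exists for every $v$, because $\theta_w$ is a candidate. Moreover $h(\zeta_v-\theta_w)\le C/n$, and so $|\zeta_v-\theta_w|\le\epsilon/(4\sigma)$. By a union bound over $v$, outside an event of probability $e^{-\alpha n}$ every angle is within $\epsilon/(2\sigma)$ of $\theta_w$. In that case $\theta\in K$.
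\end{proof}

\subsection{Gaussian approximation}

We use two standard results.

\begin{fact}[see \cite{BL00}]\label{fact:lsi}
Let $\mu$ be a probability measure with density $e^{-U}$ on a convex subset of a Euclidean space, where $\nabla^2U\succeq\lambda I$ and $\lambda>0$. Then
\[
\mathrm{KL}(\mu'\,|\,\mu)\le\frac1{2\lambda}\,\E_{\mu'}\Bigl|\nabla\log\frac{d\mu'}{d\mu}\Bigr|^2
\]
for every probability measure $\mu'$ with a smooth positive density with respect to $\mu$. Moreover, every linear functional of norm $1$ is sub-Gaussian about its mean, with variance proxy $1/\lambda$.
\end{fact}

\begin{fact}[{\cite[Theorem 2.2]{Cha09}}]\label{fact:chatterjee}
Let $P$ be a polynomial in a standard Gaussian vector, with variance $\beta>0$. The total variation distance from $P$ to the Gaussian with the same mean and variance is at most
\[
\frac{2\sqrt5}{\beta}\,\bigl(\E|\nabla P|^4\bigr)^{1/4}\bigl(\E\|\nabla^2P\|_{\rm op}^4\bigr)^{1/4}.
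\]
\end{fact}

We apply both in the Euclidean structure given by $Q$. Let $\gamma$ be the Gaussian measure with density proportional to $e^{-Q/2}$.

\begin{lemma}\label{lem:gauss}
The total variation distance between $\nu$ and $\gamma$ is $o(1)$. Moreover $\E_\nu|\langle u,\theta\rangle|^3\le C\|u\|^3$ for all real $u$.
\end{lemma}

\begin{proof}
Let $\nu_K$ and $\gamma_K$ be the two measures conditioned on $K$. By \eqref{taylor}, Fact \ref{fact:lsi} applies to $\nu_K$ with $\lambda=\frac12$, and $\nu_K$ is even. This bounds the contribution of $K$ to the third moment. By \eqref{norms},
\[
|\langle u,\theta\rangle|\le\|u\|_1\|\theta\|_\infty\le Cn\|u\|\cdot\sigma\|\theta\|_\infty ,
\]
so Lemma \ref{lem:local} bounds the contribution of the complement of $K$.

By \eqref{norms}, the functional $\sigma\theta_e$ has norm at most $C/\sqrt n$. So under both $\nu_K$ and $\gamma$ it is sub-Gaussian with variance proxy $C/n$. In particular $\gamma(K)=1-o(1)$. Now apply Fact \ref{fact:lsi} to $\gamma_K$, and use \eqref{norms} and \eqref{taylor}:
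\[
\mathrm{KL}(\nu_K\,|\,\gamma_K)\le\frac12\,\E_{\nu_K}\sum_e\frac{(h_e'(\theta_e)-\sigma_e^2\theta_e)^2}{\sigma_e^2}\le C\sum_e\E_{\nu_K}(\sigma\theta_e)^6\le\frac Cn .
\]
Pinsker's inequality and Lemma \ref{lem:local} complete the proof.
\end{proof}

\begin{proposition}\label{prop:local}
Fix a radius $\rho_1$ depending only on $\delta$. For large $n$, the function $f$ is positive on the ball $\|u\|\le\rho_1$, and there is a linear functional $\ell$ such that on this ball
\[
-\tfrac34\|u\|^2\le\log\frac{f(u)}{f(0)}-\ell(u)\le-\tfrac14\|u\|^2 .
\]
\end{proposition}

\begin{proof}
Let $S(\theta)=\sum_e\kappa_e\theta_e^3$ and $P_u=S-\langle u,\theta\rangle$. We have $\E_\gamma\sum_e|\sigma\theta_e|^5\le Cn^{-1/2}$. So \eqref{taylor} and Lemma \ref{lem:gauss} give
\[
f(u)=\E_\gamma\,e^{\mathrm iP_u}+o(1),\qquad\text{uniformly in }u .
\]

Under $\gamma$ the polynomial $P_u$ has mean zero. Its variance is
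\[
\beta(u)=\Var S-2\,\mathrm{Cov}(S,\langle u,\theta\rangle)+\|u\|^2 .
\]
By \eqref{norms},
\[
\|\nabla S\|^2\le C\sum_e(\sigma\theta_e)^4,\qquad\|\nabla^2S\|_{\rm op}\le C\max_e|\sigma\theta_e| .
\]
So for $\|u\|\le\rho_1+1$ we have $\E\|\nabla P_u\|^4\le C$ and $\E\|\nabla^2P_u\|_{\rm op}^4=o(1)$. The Gaussian Poincar\'e inequality also gives $\beta(u)\le C$.

By Fact \ref{fact:chatterjee}, $|\E e^{\mathrm iP_u}-e^{-\beta(u)/2}|\le o(1)/\beta(u)$. This difference is also at most $\beta(u)$, since both terms are within $\beta(u)/2$ of $1$. The smaller of the two bounds is $o(1)$. Therefore
\[
f(u)=e^{-\beta(u)/2}+o(1)\ge\alpha\qquad\text{for }\|u\|\le\rho_1+1 .
\]

Now fix $\|u\|\le\rho_1$ and $\|u'\|=1$, and for $|t|\le1$ let
\[
G(t)=\log f(u+tu')+\tfrac12\beta(u+tu').
\]
We have just shown that $\sup|G|=o(1)$. By Lemma \ref{lem:gauss}, the first three derivatives of $f$ in the direction $u'$ are bounded by $C$. Since $f\ge\alpha$ and $\beta$ is quadratic, $|G'''|\le C$. Taylor's formula then gives, for every $t\in(0,1]$,
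\[
|G''(0)|\le\frac{4\sup|G|}{t^2}+Ct .
\]
Choosing $t$ to tend to zero slowly enough, we get $G''(0)=o(1)$.

So the second derivative of $\log f$ in every unit direction is $-1+o(1)$, throughout the ball of radius $\rho_1$. Take $\ell$ to be the derivative of $\log f$ at $0$, and integrate twice along each ray.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

Every $u\in\Lambda$ has an even number of odd coordinates. So we can give those coordinates signs, and set the others to zero, to obtain a vector of $\Lambda\cap\{0,\pm1\}^V$ in the coset $u+2\Lambda$. By \eqref{norms} and $\sigma^2\ge\delta$, this vector has norm at most a constant $\rho=\rho(\delta)$.

Apply Proposition \ref{prop:local} with $\rho_1=6\rho$, and for $u\in\Lambda$ let
\[
\varphi(u)=\log\frac{p(u)}{p(0)}-\ell(u).
\]
By \eqref{pT}, $\varphi(u)$ differs from $\log T_W(b+u)$ by an affine function of $u$. So Theorem \ref{thm:line} gives the midpoint inequality for $\varphi$. By Lemma \ref{lem:global}, $\varphi(u)<0$ for every $u\ne0$. This is \eqref{mode} for all $b'\neq b$, and \eqref{conj} follows. \qed

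\section{The coefficientwise inequality}\label{sec:coeff}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Start with the graph of the three-dimensional cube. Replace each vertex by a copy of $K_{2,3}$, with two \emph{hubs} $h,h'$ and three \emph{terminals}. Attach each of the three cube edges at that vertex to its own terminal. The result is a cubic bipartite graph $\Gamma$ with $20$ vertices on each side. We take these vertices as the rows and columns, and the edges of $\Gamma$ as cells. We also add one extra row and one extra column, which meet in a cell $e_0$.

Define the margins as follows, in the same way on all eight copies of $K_{2,3}$:
\[
\begin{array}{c|cccc}
&\text{each terminal}&h&h'&\text{each extra line}\\\hline
b^1&1&2&1&1\\
b^2&1&1&2&1\\
b^3&1&0&0&13\\\hline
b&1&1&1&5
\end{array}
\]
All four vectors have total $25$, and $b^1+b^2+b^3=3b$. We compare the coefficients of the monomial $w_{e_0}^{15}\prod_{e\in\Gamma}w_e$. In either product, this coefficient counts the colorings of the edges of $\Gamma$ with three colors in which each color class has the prescribed degrees.

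For $T_W(b)^3$ these are the proper colorings. In each copy of $K_{2,3}$, every color appears once at each hub, and so it appears on exactly one of the three cube edges there. Thus the cube edges are properly colored. Each proper coloring of the cube extends to each copy in two ways, since there are two Latin squares of order $3$ with a given first row.

The cube has nine perfect matchings. Three of them have a complement consisting of two $4$-cycles, and the other six have a complement that is an $8$-cycle. So the cube has $3\cdot4+6\cdot2=24$ proper colorings, and the coefficient is $24\cdot2^8=6144$.

For $T_W(b^1)T_W(b^2)T_W(b^3)$, give color $3$ to all the cube edges. In each copy of $K_{2,3}$, choose one terminal. Give color $1$ to its edge to $h'$ and color $2$ to its edge to $h$, and do the opposite at the other two terminals. All the degrees are then as prescribed. So this coefficient is at least $3^8=6561>6144$.
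\end{proof}

\end{document}
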